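\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.5cm,top=4cm,right=3.5cm,bottom=4cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathbf{U}}

\title{Bounded martingales and stochastic areas\\ on complex full flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baudoin, Demni, Kuijper and Wang computed the joint characteristic function of the stochastic areas of Brownian motion on the complex full flag manifold, conditionally on the radial coordinates, and showed that the rescaled areas converge to independent Cauchy variables. We give a short proof of both theorems. Each area is the imaginary part of a complex logarithm, and one application of It\^o's formula to exponentials of these logarithms produces a family of bounded martingales. The two theorems follow by taking expectations, with no skew-product decomposition and no change of measure. The same computation gives the simultaneous windings of Brownian motion on the round sphere.
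\end{abstract}

\tableofcontents

\section{Introduction}

L\'evy's formula for the area swept by a planar Brownian path \cite{Levy} and Spitzer's Cauchy law for its winding \cite{Spitzer} have counterparts on many homogeneous spaces; the monograph \cite{book} gives an account of them. On the complex full flag manifold $\U(n)/\U(1)^n$ a Brownian path has $n$ areas $\theta_1,\dots,\theta_n$, one for each circle in the torus $\U(1)^n$. Baudoin, Demni, Kuijper and Wang \cite[Theorems 4.8 and 4.9]{BDKW} expressed their joint characteristic function through the heat kernels of Jacobi operators on a simplex, and deduced that $\theta(t)/t$ converges in law to a vector of independent Cauchy variables of parameter $n-1$. The purpose of this paper is to give a simpler proof of these results, in the same generality.

The proof in \cite{BDKW} has several stages. The generator of the Brownian motion is computed in affine coordinates, a stochastic differential equation is derived for the radial process $\lambda$, and the joint generator of $(\lambda,\theta)$ is found. This shows that $\theta$ is Gaussian given the path of $\lambda$. The Laplace transform of its random covariance is then evaluated by Girsanov's theorem. This scheme goes back to Yor \cite{Yor}. It was carried out for projective spaces and Grassmannians in \cite{BW17,BW21}, and it is also followed in the later works on partial flag manifolds \cite{Kuijper}, quaternionic flag manifolds \cite{BKW} and Hermitian symmetric spaces \cite{BR}.

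We do not separate $\theta$ from $\lambda$, and work with the complex processes
\[
L_j=\tfrac12\log\lambda_j+i\theta_j,\qquad 1\le j\le n.
\]
Their drifts and brackets can be read off from one row of the unitary Brownian motion, and all of them are constant except $dL_j\,d\overline L_j$. So if we multiply together a power of $e^{L_j}$ when $u_j\ge0$ and a power of $e^{\overline L_j}$ when $u_j<0$, the nonconstant brackets never appear. It follows that
\[
e^{iu\cdot\theta(t)}\prod_{j=1}^n\lambda_j(t)^{|u_j|/2}
\]
is a martingale, up to a deterministic exponential factor. When $u$ is replaced by $u/t$ the product tends to $1$, which gives the limit theorem. When the same expression is multiplied by a monomial in $\lambda$, the Jacobi operator appears in the drift, which gives the exact formula. None of the stages listed above is needed, and no result of \cite{BDKW} is used. Besides It\^o calculus, the main input is the classical differential equation for the Jacobi polynomials that occur in the statement.

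The ingredients have precedents. The weight $\prod_j\lambda_j^{|u_j|/2}$ is a factor of the Girsanov density in \cite{BDKW}. For a planar Brownian motion $X+iY$, the martingale $e^{|u|X+iuY}$ is the textbook way to find the Cauchy law of the hitting point of a line, and this law underlies Durrett's proof of Spitzer's theorem \cite{Durrett}. The constancy of $dL_j\,dL_k$ reflects the fact, due to Gudmundsson and Sakovich \cite{GS}, that the entries of a row of a unitary matrix form an eigenfamily. Finally, for integer $u$ our martingales are modeled on the classical expression of spherical harmonics through Jacobi polynomials (see \cite{DX}), and spherical harmonics were used by Demni \cite{Demni} to find the law of $\lambda(t)$. Our contribution is to obtain the law of the areas directly from these martingales, with $u$ real.

Section \ref{sec:prelim} fixes the notation for flag manifolds and Jacobi polynomials. Section \ref{sec:BM} defines the areas and finds the semimartingale decomposition of $L_j$. Section \ref{sec:areas} constructs the martingales and proves the two theorems, and Section \ref{sec:sphere} treats windings on the sphere.

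\section{Preliminaries}\label{sec:prelim}

We collect here the objects that enter the statements, with the normalizations of \cite{BDKW}. An integer $n\ge2$ is fixed. For a real vector or a multi-index $a$ we write $|a|=\sum_j|a_j|$. The Euclidean norm is denoted by $\|\cdot\|$.

\subsection{Complex full flag manifolds}

The full flag manifold $F=F_{1,2,\dots,n-1}(\C^n)$ is the set of chains $W_1\subset\dots\subset W_{n-1}$ of subspaces of $\C^n$ with $\dim W_k=k$. A unitary matrix defines such a chain, $W_k$ being the span of its first $k$ columns, and this identifies $F$ with $\U(n)/\U(1)^n$. We give $\U(n)$ the bi-invariant metric defined by $-\frac12\operatorname{tr}(XY)$ on its Lie algebra $\mathfrak u(n)$, and $F$ the metric for which the projection $\pi:\U(n)\to F$ is a Riemannian submersion. The fibers are cosets of a subgroup, so they are totally geodesic. Such a submersion intertwines the Laplacians \cite{BBB}, and therefore $\pi$ maps Brownian motion to Brownian motion.

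Let $\mathcal D$ be the set of $U\in\U(n)$ with no zero in the last row. The \emph{affine coordinates} and the \emph{radial coordinates} of $\pi(U)$, for $U\in\mathcal D$, are
\begin{equation}\label{eq:coord}
w_j=\frac{1}{U_{nj}}\,(U_{1j},\dots,U_{(n-1)j})^T,\qquad
\lambda_j=\frac1{1+\|w_j\|^2}=|U_{nj}|^2,\qquad 1\le j\le n.
\end{equation}
The vector $\lambda$ lies in the interior of the simplex
\[
\mathcal T_n=\{\lambda\in[0,1]^n\mid \lambda_1+\dots+\lambda_n=1\}.
\]

\subsection{Jacobi polynomials on simplices}

We use $\lambda_1,\dots,\lambda_{n-1}$ as coordinates on $\mathcal T_n$, and $d\lambda$ is Lebesgue measure in these coordinates. For $\kappa\in(0,\infty)^n$ the Dirichlet density and the Jacobi operator are
\begin{align*}
W^{(\kappa)}(\lambda)&=\frac{\Gamma(|\kappa|+n/2)}{\prod_{j=1}^n\Gamma(\kappa_j+1/2)}\prod_{j=1}^n\lambda_j^{\kappa_j-1/2},\\
\mathcal G_\kappa&=\sum_{j,k=1}^{n-1}\lambda_j(\delta_{jk}-\lambda_k)\frac{\partial^2}{\partial\lambda_j\partial\lambda_k}
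+\sum_{j=1}^{n-1}\Big[\kappa_j+\frac12-\Big(|\kappa|+\frac n2\Big)\lambda_j\Big]\frac{\partial}{\partial\lambda_j}.
\end{align*}
The Jacobi polynomials $P^{(\kappa)}_\tau$, $\tau\in\mathbb N^{n-1}$, form a basis of the space of polynomials and are orthonormal for $W^{(\kappa)}$. The degree of $P^{(\kappa)}_\tau$ is $|\tau|$, and $P_0^{(\kappa)}=1$. They satisfy \cite[Section 5.3]{DX}
\begin{equation}\label{eq:eigen}
\mathcal G_\kappa P^{(\kappa)}_\tau=-\rho^{(\kappa)}_{|\tau|}P^{(\kappa)}_\tau,
\qquad \rho^{(\kappa)}_d:=d\Big(d+|\kappa|+\frac{n-2}2\Big).
\end{equation}
The Jacobi heat kernel is
\begin{equation}\label{eq:kernel}
q^{(\kappa)}_t(x,y)=\sum_{\tau\in\mathbb N^{n-1}}e^{-\rho^{(\kappa)}_{|\tau|}t}P^{(\kappa)}_\tau(x)P^{(\kappa)}_\tau(y),\qquad t>0.
\end{equation}
The series converges uniformly on $\mathcal T_n\times\mathcal T_n$, because $\rho_d^{(\kappa)}\ge d^2$ and $|P_\tau^{(\kappa)}|\le C^{|\tau|+1}$ on $\mathcal T_n$. (For this crude bound, take a cube on which $W^{(\kappa)}$ is bounded below and expand $P^{(\kappa)}_\tau$ in the products of Legendre polynomials that are orthonormal on the cube. The coefficients are bounded, and the three-term recurrence bounds the products exponentially in the degree.) The kernel is also strictly positive \cite{KPX}. We use positivity only to know that the quotient in Theorem \ref{thm:cf} is defined everywhere, and not just almost everywhere.

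The parameters we need are
\[
\kappa(u):=\big(\tfrac12+|u_1|,\dots,\tfrac12+|u_n|\big),\qquad u\in\R^n .
\]
For a monomial $\lambda^m=\lambda_1^{m_1}\cdots\lambda_{n-1}^{m_{n-1}}$, differentiation gives
\begin{equation}\label{eq:monomial}
\mathcal G_{\kappa(u)}\lambda^m=\lambda^m\Bigg[\sum_{j=1}^{n-1}\frac{m_j(m_j+|u_j|)}{\lambda_j}-|m|\big(|m|+|u|+n-1\big)\Bigg].
\end{equation}

\section{Brownian motion on the full flag manifold}\label{sec:BM}

This section realizes Brownian motion on $F$ as the projection of a unitary Brownian motion, and expresses the areas in terms of the last row of that matrix.

\subsection{Unitary Brownian motion}

Brownian motion on $\mathfrak u(n)$ is the skew-Hermitian matrix process $A$ with entries $A_{\ell j}=B_{\ell j}+i\tilde B_{\ell j}$ for $\ell<j$ and $A_{jj}=i\sqrt2B_j$, where $B_{\ell j},\tilde B_{\ell j},B_j$ are independent standard real Brownian motions. Thus
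\begin{equation}\label{eq:bracketA}
dA_{\ell j}\,dA_{rk}=-2\delta_{\ell k}\delta_{rj}\,dt,\qquad
dA_{\ell j}\,d\overline A_{rk}=2\delta_{\ell r}\delta_{jk}\,dt .
\end{equation}
Brownian motion on $\U(n)$ solves
\begin{equation}\label{eq:U}
dU=U\circ dA=U\,dA-nU\,dt,
\end{equation}
where $\circ$ denotes Stratonovich integration. We start it at an arbitrary point $U(0)\in\mathcal D$. Then $\pi(U)$ is a Brownian motion on $F$ started at an arbitrary point of the affine chart. Let $\zeta$ be the exit time of $U$ from $\mathcal D$. For $t<\zeta$, define $w_j(t)$ and $\lambda_j(t)$ by \eqref{eq:coord}.

\subsection{Radial motions and stochastic areas}

\begin{definition}[{\cite[Definition 4.3]{BDKW}}]
The \emph{stochastic area process} $\theta=(\theta_1,\dots,\theta_n)$ is given by
\[
\theta_j(t)=\frac1{2i}\sum_{k=1}^{n-1}\int_0^t\frac{w_{kj}\circ d\overline w_{kj}-\overline w_{kj}\circ dw_{kj}}{1+\|w_j\|^2}
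=-\operatorname{Im}\int_0^t\lambda_j\,w_j^*\circ dw_j .
\]
\end{definition}

We put $L_j=\frac12\log\lambda_j+i\theta_j$.

\begin{lemma}\label{lem:log}
Almost surely $\zeta=\infty$. There are complex continuous local martingales $M_1,\dots,M_n$ such that
\begin{equation}\label{eq:L}
dL_j=dM_j-(n-1)\,dt
\end{equation}
and
\begin{equation}\label{eq:bracketM}
dM_j\,dM_k=-2(1-\delta_{jk})\,dt,\qquad
dM_j\,d\overline M_k=2\delta_{jk}\Big(\frac1{\lambda_j}-1\Big)dt .
\end{equation}
\end{lemma}

\begin{proof}
We work on $[0,\zeta)$ and write $z_j=U_{nj}$. Since $\frac12\,d\log\lambda_j=-\operatorname{Re}(\lambda_jw_j^*\circ dw_j)$, we have $dL_j=-\lambda_jw_j^*\circ dw_j$. The $j$-th column of $U$ is $z_j\binom{w_j}{1}$, so the $(j,j)$ entry of the identity $dA=U^*\circ dU$ reads
\[
dA_{jj}=\overline z_j(1+\|w_j\|^2)\circ dz_j+|z_j|^2w_j^*\circ dw_j=\frac1{z_j}\circ dz_j-dL_j .
\]
By \eqref{eq:U} and \eqref{eq:bracketA}, $dz_j=\sum_\ell z_\ell\,dA_{\ell j}-nz_j\,dt$ and $dz_j\,dz_j=-2z_j^2\,dt$. Hence
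\[
dL_j=\frac{dz_j}{z_j}-\frac{dz_j\,dz_j}{2z_j^2}-dA_{jj}
=\sum_{\ell\ne j}\frac{z_\ell}{z_j}\,dA_{\ell j}-(n-1)\,dt .
\]
This is \eqref{eq:L}, with $dM_j$ the last sum. By \eqref{eq:bracketA}, the only nonzero term in $dM_j\,dM_k$ is $\frac{z_k}{z_j}\frac{z_j}{z_k}\,dA_{kj}\,dA_{jk}=-2\,dt$, and it is present exactly when $j\ne k$. Likewise $dM_j\,d\overline M_k=2\delta_{jk}\sum_{\ell\ne j}(\lambda_\ell/\lambda_j)\,dt$. This proves \eqref{eq:bracketM}.

On the event $\{\zeta<\infty\}$ some $\lambda_j$ tends to $0$ as $t\uparrow\zeta$, so $\operatorname{Re}M_j\to-\infty$ by \eqref{eq:L}. A real continuous local martingale is a time-changed Brownian motion \cite[Chapter V, \S1]{RY} and cannot tend to $-\infty$. So this event has probability zero.
\end{proof}

\section{Stochastic area functionals and bounded martingales}\label{sec:areas}

We now exponentiate Lemma \ref{lem:log}. The resulting martingales give first the characteristic function of the areas and then their limit law.

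\subsection{A family of martingales}

For $u\in\R^n$ set
\[
\Phi^u_t:=e^{iu\cdot\theta(t)}\prod_{j=1}^n\lambda_j(t)^{|u_j|/2},\qquad
c(u):=(n-1)|u|+\frac12\sum_{1\le j\ne k\le n}\big(u_ju_k+|u_ju_k|\big).
\]

\begin{prop}\label{prop:mart}
Let $u\in\R^n$, $\kappa=\kappa(u)$ and $\tau\in\mathbb N^{n-1}$. The process
\[
e^{(c(u)+2\rho^{(\kappa)}_{|\tau|})t}\,\Phi^u_t\,P^{(\kappa)}_\tau(\lambda(t))
\]
is a martingale, bounded on every finite time interval. In particular,
\begin{equation}\label{eq:moments}
\E\Big(\Phi^u_t\,P^{(\kappa)}_\tau(\lambda(t))\Big)=e^{-(c(u)+2\rho^{(\kappa)}_{|\tau|})t}\,\Phi^u_0\,P^{(\kappa)}_\tau(\lambda(0)).
\end{equation}
\end{prop}

\begin{proof}
We write $\simeq$ for equality up to the differential of a local martingale. For $a,b\in[0,\infty)^n$ let $Y=\exp\sum_j(a_jL_j+b_j\overline L_j)$. It\^o's formula and Lemma \ref{lem:log} give
\begin{align}
dY&\simeq Y\Bigg[-(n-1)(|a|+|b|)-\sum_{j\ne k}(a_ja_k+b_jb_k)+2\sum_ja_jb_j\Big(\frac1{\lambda_j}-1\Big)\Bigg]dt\notag\\
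&=Y\Bigg[2\sum_j\frac{a_jb_j}{\lambda_j}-\gamma(a,b)\Bigg]dt,\label{eq:ito}
\end{align}
where
\[
\gamma(a,b)=|a|(|a|+n-1)+|b|(|b|+n-1)-\sum_j(a_j-b_j)^2 .
\]
Let $u^+$ and $u^-$ be the vectors of positive and negative parts of the $u_j$. Take $a=m+u^+$ and $b=m+u^-$, where $m\in\mathbb N^n$ and $m_n=0$. Then
\[
Y=\Phi^u\lambda^m,\qquad a_jb_j=m_j(m_j+|u_j|),\qquad
\gamma(a,b)=\gamma(u^+,u^-)+2|m|\big(|m|+|u|+n-1\big).
\]
Moreover $\gamma(u^+,u^-)=c(u)$, because $u_j^+u_k^++u_j^-u_k^-=\frac12(u_ju_k+|u_ju_k|)$. Comparing \eqref{eq:ito} with \eqref{eq:monomial}, we find that
\[
d\big(\Phi^uP(\lambda)\big)\simeq\Phi^u\,\big(2\mathcal G_\kappa P-c(u)P\big)(\lambda)\,dt
\]
for every monomial $P$, hence for every polynomial. With $P=P^{(\kappa)}_\tau$, \eqref{eq:eigen} shows that the process in the statement is a local martingale. It is bounded on finite intervals since $|\Phi^u|\le1$, so it is a martingale.
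\end{proof}

\subsection{Characteristic function of the areas}

The following is Theorem 4.8 of \cite{BDKW}.

\begin{theorem}\label{thm:cf}
For all $u\in\R^n$, all $t>0$ and all $\lambda(0),\lambda$ in the interior of $\mathcal T_n$,
\[
\E\Big(e^{iu\cdot\theta(t)}\Bigm|\lambda(t)=\lambda\Big)
=e^{-c(u)t}\prod_{j=1}^n\Big(\frac{\lambda_j(0)}{\lambda_j}\Big)^{|u_j|/2}\,
\frac{q^{(\kappa(u))}_{2t}(\lambda(0),\lambda)\,W^{(\kappa(u))}(\lambda)}{q^{(\kappa(0))}_{2t}(\lambda(0),\lambda)\,W^{(\kappa(0))}(\lambda)} ,
\]
the right-hand side being the continuous version of the conditional expectation.
\end{theorem}

\begin{proof}
By \eqref{eq:kernel} and orthonormality, \eqref{eq:moments} says that
\begin{equation}\label{eq:measure}
\E\big(\Phi^u_t\,f(\lambda(t))\big)=e^{-c(u)t}\,\Phi^u_0\int_{\mathcal T_n}f(\lambda)\,q^{(\kappa(u))}_{2t}(\lambda(0),\lambda)\,W^{(\kappa(u))}(\lambda)\,d\lambda
\end{equation}
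when $f=P_\tau^{(\kappa(u))}$. So \eqref{eq:measure} holds for all polynomials. Each side is the integral of $f$ against a finite complex measure on the compact set $\mathcal T_n$, and by the Weierstrass theorem the two measures are equal.

The case $u=0$ shows that $\lambda(t)$ has density $q^{(\kappa(0))}_{2t}(\lambda(0),\cdot)\,W^{(\kappa(0))}$. Dividing the density in \eqref{eq:measure} by this one gives $\E(\Phi^u_t\mid\lambda(t)=\lambda)$. It remains to divide by $\prod_j\lambda_j^{|u_j|/2}$ and to note that $\Phi_0^u=\prod_j\lambda_j(0)^{|u_j|/2}$.
\end{proof}

\subsection{Limit theorem}

The next statement is Theorem 4.9 of \cite{BDKW}. Its proof uses neither Theorem \ref{thm:cf} nor the heat kernel.

\begin{theorem}\label{thm:limit}
As $t\to\infty$, the vector $\theta(t)/t$ converges in distribution to a vector of $n$ independent Cauchy variables of parameter $n-1$.
\end{theorem}

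\begin{proof}
Take $u=0$ in \eqref{eq:moments}. For $\tau\ne0$ it gives $\E P^{(\kappa(0))}_\tau(\lambda(t))\to0$. Thus the moments of $\lambda(t)$ converge to those of $W^{(\kappa(0))}d\lambda$, the uniform law on $\mathcal T_n$, and $\lambda(t)$ converges in distribution to this law, which does not charge the boundary. Hence $t^{-1}\log\lambda_j(t)\to0$ in probability. For fixed $u\in\R^n$, bounded convergence then gives
\[
\Big|\E\big(e^{iu\cdot\theta(t)/t}\big)-\E\big(\Phi^{u/t}_t\big)\Big|
\le\E\Big(1-\prod_{j=1}^n\lambda_j(t)^{|u_j|/(2t)}\Big)\longrightarrow0 .
\]
On the other hand, \eqref{eq:moments} with $\tau=0$ gives
\[
\E\big(\Phi^{u/t}_t\big)=e^{-t\,c(u/t)}\prod_{j=1}^n\lambda_j(0)^{|u_j|/(2t)}\longrightarrow\prod_{j=1}^ne^{-(n-1)|u_j|} .
\]
The limit is the characteristic function of the stated law.
\end{proof}

\section{Simultaneous windings on the round sphere}\label{sec:sphere}

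In \cite[Section 5]{BDKW} the limit theorem is applied to the sphere-valued processes with coordinates $\sqrt{\lambda_j}\,e^{i(\theta_j+\mu_j\beta_j)}$, where $\mu_j>0$ and $\beta$ is an independent Brownian motion in $\R^n$. Their windings have the limit law of Theorem \ref{thm:limit}, since $\beta(t)/t\to0$. Brownian motion for the round metric needs a separate argument, because its windings have zero mutual brackets, whereas $d\theta_j\,d\theta_k=dt$ for $j\ne k$ by \eqref{eq:bracketM}. The method above applies to it directly.

Let $\xi$ be a Brownian motion on the unit sphere $\mathbb S^{2n-1}\subset\C^n$, started at a point with no zero coordinate. In this section $\lambda_j=|\xi_j|^2$, and $\eta_j(t)$ is the continuous variation of the argument of $\xi_j$ over $[0,t]$.

\begin{theorem}
Almost surely no coordinate of $\xi$ ever vanishes. Theorems \ref{thm:cf} and \ref{thm:limit} hold with $\theta$ replaced by $\eta$ and $c(u)$ replaced by $(n-1)|u|+\frac12|u|^2$. In particular $\eta(t)/t$ converges in distribution to a vector of $n$ independent Cauchy variables of parameter $n-1$.
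\end{theorem}

\begin{proof}
The coordinates of spherical Brownian motion satisfy
\[
d\xi_j\simeq-\tfrac{2n-1}2\,\xi_j\,dt,\qquad d\xi_j\,d\xi_k=-\xi_j\xi_k\,dt,\qquad
d\xi_j\,d\overline\xi_k=(2\delta_{jk}-\xi_j\overline\xi_k)\,dt .
\]
Until a coordinate vanishes, $L_j=\frac12\log\lambda_j+i\eta_j$ is a branch of $\log\xi_j$ plus a constant. By It\^o's formula it satisfies \eqref{eq:L}, now with
\[
dM_j\,dM_k=-dt,\qquad dM_j\,d\overline M_k=\Big(\frac{2\delta_{jk}}{\lambda_j}-1\Big)dt .
\]
The last paragraph of the proof of Lemma \ref{lem:log} shows that no coordinate vanishes. Formula \eqref{eq:ito} holds with $\gamma(a,b)=(n-1)s+\frac12s^2$, where $s=|a|+|b|$. For $a=m+u^+$ and $b=m+u^-$ we have $s=2|m|+|u|$, so
\[
\gamma(a,b)=(n-1)|u|+\tfrac12|u|^2+2|m|\big(|m|+|u|+n-1\big).
\]
Proposition \ref{prop:mart} therefore holds with the new constant, and the proofs of Theorems \ref{thm:cf} and \ref{thm:limit} apply unchanged.
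\end{proof}

\end{document}
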